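\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Fundamental groups of conjugate real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

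\begin{document}

\begin{abstract}
In 2005, Artal, Carmona, Cogolludo and Marco found two arrangements of eleven real lines, conjugate over $\Q(\sqrt5)$, which are embedded differently in the complex projective plane. Their method does not decide whether the complements are homeomorphic, or whether their fundamental groups are isomorphic. We prove that these groups are not isomorphic. More generally, for every odd $m\geq5$ we give an arrangement of $2m+1$ lines over $\Q(\cos\frac{2\pi}{m})$ whose conjugates have pairwise non-isomorphic fundamental groups. Our main tool is the twisted cohomology of the fibers of a pencil of lines. This representation is defined by the fundamental group alone, and for arrangements that contain a regular polygon one of its composition factors uniformizes the base of the pencil. The proofs use no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

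A \textit{line arrangement} is a finite set $\A$ of lines in $\P^2(\C)$. We write $U(\A)$ for the complement of their union and $G(\A)$ for the fundamental group of $U(\A)$. The cohomology ring of $U(\A)$ depends only on the incidences between the lines, by the theorem of Orlik and Solomon~\cite{OS80}. The group $G(\A)$ depends on more, as Rybnikov~\cite{Ryb11} discovered.

One way to produce arrangements with the same incidences is to apply a field automorphism of $\C$ to the equations of the lines. Two arrangements related in this way are called \textit{conjugate}. Their groups have isomorphic profinite completions, which makes them hard to tell apart. For instance, they have the same finite quotients, and neither the first Betti numbers of finite covers nor the first characteristic varieties separate them (see~\cite[\S7]{Suc26}).

The first conjugate line arrangements known to be embedded differently in the plane are the two real arrangements $\HH^+$ and $\HH^-$ of Artal, Carmona, Cogolludo and Marco~\cite{ACCM05}. These authors use braid monodromy to prove that the pairs $(\P^2(\C),\bigcup\HH^\pm)$ are not homeomorphic. Their argument does not apply to the complements alone. To our knowledge, it has remained open whether $U(\HH^+)$ and $U(\HH^-)$ are homeomorphic, and whether their fundamental groups are isomorphic. We answer both questions.

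\begin{thm}\label{thmeleven}
The groups $G(\HH^+)$ and $G(\HH^-)$ are not isomorphic. In particular, the complements $U(\HH^+)$ and $U(\HH^-)$ are not homotopy equivalent.
\end{thm}

This also gives a new proof of the main theorem of~\cite{ACCM05}. We describe the two arrangements in \S\ref{pareleven}, state more general results in \S\ref{parpolygons}, and explain the method in \S\ref{parmethod}.

\subsection{The eleven lines}\label{pareleven}

Let $\gamma$ be one of the two roots $\gamma^\pm=\frac{-1\pm\sqrt5}{2}$ of $\gamma^2+\gamma-1$. In homogeneous coordinates $(X:Y:Z)$, the arrangement $\HH^\pm$ is defined by the linear forms
\begin{gather}
Z,\quad X,\quad X-Z,\quad X+(\gamma+1)Z,\quad X-(\gamma+2)Z,\label{eqvert}\\
Y-X,\quad Y-\gamma(X-Z),\quad Y,\quad Y-Z,\quad Y-\gamma X-Z,\label{eqhor}\\
\gamma X+(\gamma+1)Y+Z.\label{eqN}
\end{gather}
Up to a projective transformation, the first ten lines are the axes of symmetry and the sides of a regular pentagon, for either value of $\gamma$. The eleventh line passes through the intersection point of two sides. These two sides are adjacent for one value of $\gamma$ and non-adjacent for the other. The incidences do not record adjacency, and we will show that the fundamental group does.

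\subsection{From the pentagon to regular polygons}\label{parpolygons}

Let $m\geq5$ be an odd integer and $\zeta=\exp(2\pi\sqrt{-1}/m)$. The \textit{polygonal arrangement} $\RR$ consists of the $2m$ lines
\begin{equation}\label{eqR}
L_j=\{y=\zeta^{-j}x+\zeta^jz\},\qquad M_i=\{x=\zeta^iz\}\qquad (i,j\in\Z/m).
\end{equation}
The lines $M_i$ meet at $O=(0:1:0)$. For $j\neq k$, the lines $L_j$, $L_k$ and $M_{j+k}$ meet at a triple point $P_{jk}$.

\begin{defi}\label{defiadmissible}
A line $N\notin\RR$ is \textit{admissible} if
\begin{enumerate}[--]
\item it does not contain $O$;
\item it contains exactly one of the triple points $P_{jk}$;
\item at least two of the points $N\cap L_l$ lie on none of the lines $M_i$.
\end{enumerate}
The \textit{length} of $N$ is the class of $j-k$ in $(\Z/m)/\{\pm1\}$.
\end{defi}

\begin{thm}\label{thmlength}
Let $N$ and $N'$ be admissible lines. If $G(\RR\cup\{N\})$ and $G(\RR\cup\{N'\})$ are isomorphic, then $N$ and $N'$ have the same length.
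\end{thm}

Theorem~\ref{thmeleven} is a special case with $m=5$. Letting $m$ vary gives arbitrarily large families.

\begin{coro}\label{corofamily}
For every odd $m\geq5$, there is an arrangement of $2m+1$ lines over the totally real field $K=\Q(\cos\frac{2\pi}{m})$ whose $[K:\Q]$ conjugates have pairwise non-isomorphic fundamental groups.
\end{coro}

Nothing is assumed about the isomorphism in Theorem~\ref{thmlength}. If we prescribe its action on homology, then we can treat every arrangement that contains $\RR$. Given a bijection $\A\to\A'$, we call an isomorphism $G(\A)\to G(\A')$ \textit{marked} if it sends the homology class of the meridian of each line to that of the corresponding line, up to sign.

\begin{thm}\label{thmmarked}
Let $\A\to\A'$ be an incidence-preserving bijection between two arrangements containing $\RR$, which maps $\RR$ onto itself. If there is a marked isomorphism $G(\A)\to G(\A')$, then the bijection acts on the lines $M_i$ by $i\mapsto\varepsilon i+c$, for some $\varepsilon\in\{\pm1\}$ and $c\in\Z/m$.

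In particular, if $\A'$ is the conjugate of $\A$ by an automorphism of $\C$ that moves $\cos\frac{2\pi}{m}$, then there is no marked isomorphism for the natural bijection.
\end{thm}

\subsection{Reading a hyperbolic metric in the fundamental group}\label{parmethod}

Let $G=G(\RR\cup\{N\})$. The projection from $O$ gives an exact sequence
$$1\to F\to G\to B\to1,$$
where $B$ is the fundamental group of the sphere $T$ punctured at the $m$-th roots of unity. The subgroup $F$ can be recognized from the cup product on $H^1(G)$.

For a character $\chi:F\to\{\pm1\}$, the group $B$ acts projectively on $H^1(F,\C_\chi)$. For one choice of $\chi$, this representation contains the cohomology of a family of hyperelliptic curves of genus $\frac{m-1}{2}$, which splits into hypergeometric local systems of rank two. One of them is the Fuchsian representation that uniformizes $T$, and it can be told from the others by its image in $\PGL_2(\C)$.

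The abstract group $G$ therefore determines the hyperbolic metric of $T$, and with it the cyclic order of the punctures. Conjugation multiplies the labels of the punctures by a unit of $\Z/m$, and only the units $\pm1$ respect the cyclic order up to reversal.

\subsection{Perspectives}

Our method leaves the following questions open.
\begin{enumerate}[--]
\item Are the groups $G(\HH^+)$ and $G(\HH^-)$ distinguished by their nilpotent quotients?
\item For which pencils of lines does the twisted cohomology of the fibers have a composition factor that uniformizes the base?
\end{enumerate}

\subsection{Connections with earlier work}

The first conjugate varieties with non-isomorphic fundamental groups are due to Serre~\cite{Ser64}. For line arrangements, Artal, Cogolludo, Guerville-Ball\'e and Marco~\cite{ACGM17} gave an example with twelve lines, and Guerville-Ball\'e~\cite{GB22} gave one with eleven lines. Both are defined over the fifth cyclotomic field and are not real. Artal, Guerville-Ball\'e and Viu-Sos~\cite{AGV20} found two real arrangements of thirteen lines with the same incidences and non-isomorphic groups. These groups differ by the torsion in their lower central series, so the two arrangements are not conjugate.

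The hyperelliptic curves that we use are well known. Up to a change of parameter, they are the curves with real multiplication of Tautz, Top and Verberkmoes~\cite{TTV91}, and they form the Teichm\"uller curves that Veech~\cite{Vee89} attached to regular polygons. The presence of one uniformizing summand in the cohomology is a general feature of Teichm\"uller curves, see M\"oller~\cite{Mol06}, and the hypergeometric description of such summands appears in Bouw and M\"oller~\cite{BM10}. We give a direct proof of the special case that we need (Proposition~\ref{propfuchsian}).

The idea of recovering a fibration from a fundamental group, and then using the rigidity of triangle groups to separate conjugate surfaces, is found in the work of Catanese~\cite{Cat00} and of Bauer, Catanese and Grunewald~\cite{BCG15} on quotients of products of curves. Here the triangle group arises from the cohomology of the fibers.

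\subsection{Conventions and notation}

\begin{enumerate}
\item \textit{(The polygon)} The odd integer $m\geq5$ is fixed, $g=\frac{m-1}{2}$, and $\mu_m$ is the group of $m$-th roots of unity. Division by $2$ makes sense in $\Z/m$.
\item \textit{(Coefficients)} Cohomology has complex coefficients unless we indicate others.
\item \textit{(Representations)} A projective representation of dimension $n$ is a homomorphism to $\PGL_n(\C)$, taken up to conjugation. We omit base points.
\end{enumerate}

\subsection{Outline}

In \S\ref{secpencil} we study the projection from $O$ and the information carried by the cup product.

In \S\ref{secfiber} we define our invariant and compute it with hyperelliptic curves.

In \S\ref{secproofs} we prove Theorems~\ref{thmmarked} and~\ref{thmlength}.

In \S\ref{secapplications} we deduce Theorem~\ref{thmeleven} and Corollary~\ref{corofamily}.

Appendix~\ref{appendix} contains the facts about hypergeometric monodromy that are used in \S\ref{secfiber}.

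\section{The vertical pencil}\label{secpencil}

\subsection{The setup}

Let $l_j=y-\zeta^{-j}x-\zeta^jz$ be the equation of $L_j$. We have
\begin{equation}\label{eqdifference}
l_j-l_k=(\zeta^{-k}-\zeta^{-j})(x-\zeta^{j+k}z).
\end{equation}
Thus $L_j$ and $L_k$ meet on $M_{j+k}$. Since no $L_j$ contains $O$, it follows that no three of the $L_j$ are concurrent.

Let $\A$ be any arrangement containing $\RR$, and write $U=U(\A)$, $G=G(\A)$. We call a line of $\A$ \textit{vertical} if it contains $O$, and \textit{horizontal} otherwise. Evaluation on meridians identifies $H^1(G,\Z)=H^1(U,\Z)$ with the group of vectors $(a_H)\in\Z^{\A}$ whose coordinates have sum zero. For a multiple point $p$, we let $V_p\subset H^1(G)$ be the space of vectors supported on the lines through $p$.

Let $T=\P^1(\C)\setminus\mu_m$ and $B=\pi_1(T)$, a free group of rank $m-1$. We choose for each $i\in\Z/m$ a loop $b_i\in B$ around $\zeta^i$. The map $x/z:U\to T$ induces a surjection
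$$q:G\to B.$$

\subsection{The fiber subgroup}

Let $T_{\A}\subset T$ be the complement in $\P^1(\C)$ of the points that correspond to all the vertical lines of $\A$.

\begin{defi}
The \textit{fiber subgroup} $F\subset G$ is the kernel of the surjection $G\to\pi_1(T_{\A})$.
\end{defi}

We choose a cofinite subset $T^\circ\subset T_{\A}\cap\C^*$ over which $x/z$ is a locally trivial fibration. Its fiber is an affine line with one puncture for each horizontal line. Let $F^\circ$ be the fundamental group of this fiber, and $G^\circ$ that of the preimage of $T^\circ$ in $U$. We have an exact sequence
$$1\to F^\circ\to G^\circ\to\pi_1(T^\circ)\to1.$$

\begin{lem}\label{lemfiber}
The natural map $F^\circ\to F$ is surjective. The group $H_1(F,\Z)$ is free abelian on the meridians of the horizontal lines, and is a direct summand of $H_1(G,\Z)$. We have $H^1(F)=H^1(G)/V_O$.
\end{lem}

\begin{proof}
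The map $G^\circ\to G$ is surjective, and its kernel is normally generated by the meridians of the deleted fibers. These fibers are reduced and irreducible. Their meridians therefore map to loops around the deleted points, which normally generate the kernel of $\pi_1(T^\circ)\to\pi_1(T_{\A})$. Hence every element of $F$ lifts to $F^\circ$.

The meridians of the horizontal lines generate $F^\circ$, and are part of a basis of $H_1(G,\Z)$. This gives the other two statements.
\end{proof}

When we consider a second arrangement $\A'\supset\RR$, we denote the corresponding objects by $G'$, $F'$, $q'$ and $V'_p$.

\begin{lem}\label{lemFpreserved}
Let $\varphi:G\to G'$ be an isomorphism such that $\varphi^*(V'_O)=V_O$. Then $\varphi(F)=F'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemfiber}, the image of $\varphi(F)$ in the free group $\pi_1(T_{\A'})$ is a finitely generated normal subgroup. All classes in $V'_O=H^1(T_{\A'})$ vanish on it, so it has infinite index. By Schreier's theorem~\cite[\S I.3]{LS77}, a finitely generated normal subgroup of infinite index in a free group is trivial. Thus $\varphi(F)\subset F'$, and the same argument applies to $\varphi^{-1}$.
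\end{proof}

\subsection{Cup products}

We recall two facts about the cohomology ring of $U$.

The first is the description of $H^2(U)$ by Brieskorn and Orlik--Solomon~\cite{OS80,OT92}. Let us take $M_0$ as the line at infinity. For $H\neq M_0$, let $e_H\in H^1(U)$ have coordinate $1$ at $H$, $-1$ at $M_0$, and $0$ elsewhere. Then $e_He_{H'}=0$ if $H$ and $H'$ meet on $M_0$, and
\begin{equation}\label{eqbrieskorn}
H^2(U)=\bigoplus_{p\notin M_0}A^p.
\end{equation}
Here $p$ runs over the multiple points, and $A^p$ is spanned by the products $e_He_{H'}$ with $H,H'\ni p$. For a fixed $H\ni p$, the products with $H'\neq H$ form a basis of $A^p$.

The map $H^2(G)\to H^2(U)$ is injective for any connected space, and here it is surjective because $H^2(U)$ is spanned by products. So the cup product $H^1(U)\times H^1(U)\to H^2(U)$ is an invariant of $G$.

The second fact concerns the \textit{resonance variety}, which is the closure of the set of nonzero $a\in H^1(U)$ such that $ab=0$ for some $b\notin\C a$. By~\cite{LY00,FY07}, its irreducible components are linear spaces, and they include $V_p$ for every point $p$ of multiplicity at least $3$. Every component of dimension $k-1$ is supported on a subarrangement that carries a \textit{$k$-multinet}. We only need the following consequence of this structure. There are a non-empty set $\mathscr{X}$ of base points and positive integers $d$ and $(n_p)_{p\in\mathscr{X}}$ such that each base point lies on at least $k$ lines of the subarrangement, and
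\begin{equation}\label{eqmultinet}
\sum_{p\in\mathscr{X}}n_p^2=d^2,\qquad \sum_{p\in\mathscr{X}\cap H}n_p=d\quad\textnormal{for every line $H$ of the subarrangement.}
\end{equation}

In the next two lemmas, $\A=\RR\cup\{N\}$ with $N$ admissible, and $Q=P_{jk}$ is the triple point of $\RR$ that lies on $N$.

\begin{lem}\label{lemresonance}
The resonance variety has exactly two components of dimension at least $3$. They are $V_O$, of dimension $m-1\geq4$, and $V_Q$, of dimension $3$.
\end{lem}

\begin{proof}
The base points of such a component have multiplicity at least $4$, so $\mathscr{X}\subset\{O,Q\}$. Suppose that both are base points. Some line of the multinet contains $O$ and not $Q$, so $n_O=d$ by (\ref{eqmultinet}). Likewise $n_Q=d$, which contradicts $n_O^2+n_Q^2=d^2$. Hence there is a single base point $p$. All the lines of the multinet contain it by (\ref{eqmultinet}), so the component is $V_p$.
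\end{proof}

By Lemma~\ref{lemfiber}, an element $a\in H^1(F)$ has coordinates $a_l$ for $l\in\Z/m$, and $a_N$. They are its values on the meridians of $L_l$ and $N$. Let $E\subset H^1(F)$ be the hyperplane $\{a_N=0\}$. The cup product induces an alternating map
$$\beta:H^1(F)\times H^1(F)\to H^2(G)/\big(V_O\cdot H^1(G)\big).$$

\begin{lem}\label{lemE}
The only hyperplane of $H^1(F)$ on which $\beta$ vanishes is $E$.
\end{lem}

\begin{proof}
The space $V_O$ is spanned by the classes $e_{M_i}$. So $V_O\cdot H^1(G)$ is the sum of the terms $A^p$ of (\ref{eqbrieskorn}) for which $p$ lies on a vertical line.

Let $D$ be the set of $l\in\Z/m$ such that $N\cap L_l$ lies on no vertical line. Any two of the $L_l$ meet on a vertical line, so the remaining points $p$ are the double points $N\cap L_l$ with $l\in D$. The components of $\beta$ are therefore the $2$-forms $a_N\wedge a_l$ for $l\in D$.

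The form $a_N\wedge a_l$ vanishes on the kernel of a nonzero linear form $\lambda$ if and only if $\lambda$ is a combination of $a_N$ and $a_l$. Since $|D|\geq2$, this holds for all $l\in D$ exactly when $\lambda$ is a multiple of $a_N$.
\end{proof}

\section{The twisted cohomology of the fiber subgroup}\label{secfiber}

In this section $\A$ is again any arrangement containing $\RR$.

\subsection{The definition}

Let $\chi:F\to\{\pm1\}$ be a character. By Lemma~\ref{lemfiber} it extends to a character $G\to\{\pm1\}$. The choice of an extension makes $\C_\chi$ a $G$-module. Since $F$ is normal in $G$, we get a linear action of $G$ on the finite-dimensional space $H^1(F,\C_\chi)$, in which $F$ acts trivially. Another extension changes this action by a character of $G/F$.

\begin{defi}
We let $\Sigma(\chi)$ be the list, with multiplicities, of the projective representations of $G$ defined by the composition factors of $H^1(F,\C_\chi)$ of dimension at least $2$.
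\end{defi}

This list does not depend on the extension, and its definition only involves the triple $(G,F,\chi)$. So for an isomorphism $\varphi:G\to G'$ with $\varphi(F)=F'$ and a character $\chi':F'\to\{\pm1\}$, we have
\begin{equation}\label{eqfunctorial}
\Sigma(\chi'\circ\varphi)=\{\rho\circ\varphi\,:\,\rho\in\Sigma(\chi')\}.
\end{equation}

\subsection{Families of hyperelliptic curves}

For $S\subset\Z/m$, let $\chi_S$ be the character of $F$ that equals $-1$ on the meridian of $L_j$ for $j\in S$, and $1$ on the meridians of all other horizontal lines.

We use the chart $z=1$ and put $y_j(x)=\zeta^j+\zeta^{-j}x$. For $S\neq\varnothing$ and $x\in\C\setminus\mu_m$, let $C_{S,x}$ be the smooth projective curve with affine equation
\begin{equation}\label{eqcurve}
w^2=\prod_{j\in S}\big(y-y_j(x)\big).
\end{equation}
The spaces $H^1(C_{S,x})$ form a local system $\V_S$ on $\C\setminus\mu_m$, of rank $2\lfloor\frac{|S|-1}{2}\rfloor$. We set $\V_\varnothing=0$.

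\begin{prop}\label{propgeometric}
There is a list $\Sigma_S$ of projective representations of $B$, independent of $\A$, such that
$$\Sigma(\chi_S)=\{\rho\circ q\,:\,\rho\in\Sigma_S\}.$$
Its pull-back to $\pi_1(\C\setminus\mu_m)$ is the list defined by the composition factors of $\V_S$ of rank at least $2$.
\end{prop}

\begin{proof}
For $S=\varnothing$, the group $G$ acts trivially on $H^1(F)$ by Lemma~\ref{lemfiber}, and all the lists are empty. We now assume that $S\neq\varnothing$ and write $\chi=\chi_S$.

Let $U_S\supset U$ be the complement of all the lines $M_i$ and of the lines $L_j$ with $j\in S$. By (\ref{eqdifference}), the map $U_S\to T$ is a locally trivial fibration. Since $T$ is aspherical, the kernel $F_S$ of $\pi_1(U_S)\to B$ is the fundamental group of the fiber. We have surjections $F^\circ\to F\to F_S$, and $\chi$ is the pull-back of a character $\pi_1(U_S)\to\{\pm1\}$. Inflation is injective in degree one, so we get inclusions of $G^\circ$-modules
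$$H^1(F_S,\C_\chi)\subset H^1(F,\C_\chi)\subset H^1(F^\circ,\C_\chi).$$
The action on the first term factors through $B$.

The double cover (\ref{eqcurve}) defines another extension of $\chi$ to $G^\circ$. With this extension, the two outer terms are the anti-invariant parts of the first cohomology of two punctured curves contained in $C_{S,x}$, with their monodromy action. Both contain $H^1(C_{S,x})$.

Taking residues embeds $H^1(F^\circ,\C_\chi)/H^1(C_{S,x})$ in a direct sum indexed by the punctures of the $y$-line, including $y=\infty$. The summand attached to a puncture is the space of anti-invariant functions on its preimage in $C_{S,x}$, which has dimension at most one. The monodromy fixes each puncture of the $y$-line, so it preserves each summand. All the composition factors of this quotient thus have dimension one.

It follows that $H^1(C_{S,x})$, $H^1(F_S,\C_\chi)$ and $H^1(F,\C_\chi)$ define the same list of projective representations of $G^\circ$. This proves the proposition, because $G^\circ$ surjects onto $G$ and onto $\pi_1(\C\setminus\mu_m)$.
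\end{proof}

\subsection{Local monodromy}

For $S\subset\Z/m$ we set
$$I(S)=\{i\in\Z/m\,:\,\rho(b_i)\neq1\textnormal{ for some }\rho\in\Sigma_S\}.$$

\begin{lem}\label{lemlocal}
\begin{enumerate}
\item If $|S|\leq2$, then $I(S)=\varnothing$. If $|S|\geq3$, then $I(S)=\{j+k\,:\,j,k\in S,\ j\neq k\}$.
\item If $|S'|=3$ and $I(S)=I(S')$, then $S=S'$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item If $|S|\leq2$ then $\V_S=0$. Let $|S|\geq3$. By (\ref{eqdifference}), the branch points $y_j$ and $y_k$ collide at $x=\zeta^i$ if and only if $j+k=i$. The colliding pairs are disjoint, and $y_j-y_k$ has a simple zero. If $S$ contains no such pair, then the monodromy of $\V_S$ around $\zeta^i$ is trivial.

Otherwise, the Picard--Lefschetz formula shows that the monodromy on homology is
$$v\mapsto v\pm2\sum_\delta\langle v,\delta\rangle\,\delta,$$
where $\delta$ runs over pairwise disjoint vanishing cycles, one for each colliding pair in $S$. This transformation is unipotent. The cycle $\delta$ attached to $\{j,k\}$ has intersection number $\pm1$ with the cycle that lies over an arc from $y_j$ to a third branch point. So $\sum_\delta\langle v,\delta\rangle^2>0$ for some integral $v$, and the transformation is not the identity.

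The cohomology of a smooth projective family over a smooth variety is a semisimple local system~\cite[Th\'eor\`eme 4.2.6]{Del71}. Hence the local monodromy is a non-trivial unipotent transformation of some irreducible summand of $\V_S$. That summand has rank at least $2$, and the transformation is not a scalar. Thus $i\in I(S)$.

\item The set $I(S')$ has three elements, so $|S|\geq3$. Suppose that $S$ contains four distinct elements $a,b,c,d$. Then $I(S)=\{a+b,a+c,a+d\}$, which forces $c+d=a+b$ and $b+d=a+c$. Adding these gives $2d=2a$, which is impossible since $m$ is odd.

So $S=\{j,k,l\}$ has three elements. It is determined by $I(S)$, because $2j=(j+k)+(j+l)-(k+l)$, and similarly for $k$ and $l$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Fuchsian composition factor}

We now take $S=\Z/m$.

\begin{prop}\label{propfuchsian}
The list $\Sigma_{\Z/m}$ consists of $g$ representations $\rho_1,\ldots,\rho_g$ of dimension $2$, with the following properties.
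\begin{enumerate}
\item The representation $\rho_1:B\to\PSL_2(\R)$ is the holonomy of the complete conformal hyperbolic metric of $T$. In particular, it is injective and its image is a lattice.
\item For $a\geq2$, the subgroup $\rho_a(B)$ is not conjugate to $\rho_1(B)$ in $\PGL_2(\C)$.
\end{enumerate}
\end{prop}

\begin{proof}
We restrict $\V=\V_{\Z/m}$ to $\C^*\setminus\mu_m$, which does not change its monodromy group. For $x$ in this set, let
$$Y_x=\C\setminus\{y_j(x)\,:\,j\in\Z/m\},\qquad \widetilde{Y}_x=\{u\in\C^*\,:\,u^m\neq1,\ u^m\neq x^m\}.$$
Let $\mathbb{L}$ be the rank one local system on $Y_x$ defined by the square root $w$ of (\ref{eqcurve}). Since $m$ is odd, $\mathbb{L}$ has monodromy $-1$ at every puncture, including $\infty$. Hence $\V_x=H^1(Y_x,\mathbb{L})$.

The substitution $y=u+x/u$ gives
$$y-y_j(x)=\frac{(u-\zeta^j)(u-\zeta^{-j}x)}{u}.$$
So $Y_x$ is the quotient of $\widetilde{Y}_x$ by the involution $\iota(u)=x/u$, and
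\begin{equation}\label{eqw}
w^2=\frac{(t-1)(t-s)}{t},\qquad\textnormal{where } t=u^m\textnormal{ and } s=x^m.
\end{equation}
We also write $\mathbb{L}$ for the pull-back of $\mathbb{L}$ to $\widetilde{Y}_x$. The involution $\iota$ and the rotations $u\mapsto\zeta^ku$ generate a dihedral group. By (\ref{eqw}), we may lift its action to $\mathbb{L}$ by letting it fix $w$. This action is defined on the whole family, so it commutes with the monodromy in $x$. We have $\V_x=H^1(\widetilde{Y}_x,\mathbb{L})^\iota$.

The map $u\mapsto t$ is an unramified $\mu_m$-cover of $\P^1(\C)\setminus\{0,1,s,\infty\}$. The eigenspaces of $\mu_m$ therefore give a decomposition
$$H^1(\widetilde{Y}_x,\mathbb{L})=\bigoplus_{a\in\Z/m}\W_{a,s},$$
where $\W_{a,s}$ is the first cohomology of $\P^1(\C)\setminus\{0,1,s,\infty\}$ with coefficients in the local system of branches of
$$t^{\frac am-\frac12}(t-1)^{-\frac12}(t-s)^{-\frac12}.$$
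These are the fibers of the rank two local systems $\W_a$ of Appendix~\ref{appendix}.

The involution $\iota$ exchanges $\W_{a,s}$ and $\W_{-a,s}$. Its invariants thus contain a copy of $\bigoplus_{a=1}^g\W_{a,s}$, which has dimension $2g=\dim\V_x$. We conclude that $\V$ is the pull-back of $\W_1\oplus\cdots\oplus\W_g$ by $x\mapsto x^m$. The proposition now follows from Proposition~\ref{propgeometric} and Lemma~\ref{lemtriangle}.
\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

\subsection{Rigidity of the base}

\begin{prop}\label{proprigidity}
Let $\A$ and $\A'$ contain $\RR$, and let $\varphi:G\to G'$ be an isomorphism such that $\varphi(F)=F'$ and $\chi_{\Z/m}\circ\varphi=\chi_{\Z/m}$. Then there is an automorphism $\psi$ of $B$ with $q'\circ\varphi=\psi\circ q$. Moreover, there are $\varepsilon\in\{\pm1\}$ and $c\in\Z/m$ such that $\psi(b_i)$ is conjugate to $b_{\varepsilon i+c}$ or to its inverse, for every $i$.
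\end{prop}

\begin{proof}
By (\ref{eqfunctorial}) and Proposition~\ref{propgeometric}, the representation $\rho_1\circ q'\circ\varphi$ is conjugate to $\rho_a\circ q$ for some $a$. The images of these representations are $\rho_1(B)$ and $\rho_a(B)$, so $a=1$ by Proposition~\ref{propfuchsian}. Since $\rho_1$ is injective, the surjections $q'\circ\varphi$ and $q$ have the same kernel. This defines $\psi$, and there is $f\in\PGL_2(\C)$ such that
$$\rho_1(\psi(b))=f\rho_1(b)f^{-1}\qquad\textnormal{for all } b\in B.$$

The element $f$ normalizes the lattice $\rho_1(B)$, so it preserves its limit set $\P^1(\R)$. Thus $f$ belongs to $\PGL_2(\R)$, which is the full isometry group of the hyperbolic plane. It descends to an isometry of $T$ that induces $\psi$ up to an inner automorphism.

This isometry is conformal or anticonformal, so it extends to a M\"obius or anti-M\"obius transformation of $\P^1(\C)$ that permutes $\mu_m$. Such a transformation preserves the unit circle, which is the only circle through $\mu_m$. Hence it preserves or reverses the cyclic order of $\mu_m$. In other words, it sends $\zeta^i$ to $\zeta^{\varepsilon i+c}$ for some $\varepsilon$ and $c$.
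\end{proof}

\subsection{Marked isomorphisms}

\begin{proof}[Proof of Theorem~\ref{thmmarked}]
The point $O$ is the only point of $\RR$ of multiplicity greater than $3$. So the bijection permutes the $M_i$, permutes the $L_j$, and matches the vertical lines of $\A$ with those of $\A'$.

Let $\varphi$ be a marked isomorphism. Then $\varphi^*(V'_O)=V_O$, and $\varphi(F)=F'$ by Lemma~\ref{lemFpreserved}. Since $H_1(F',\Z)$ injects into $H_1(G',\Z)$, we also have $\chi_{\Z/m}\circ\varphi=\chi_{\Z/m}$. So Proposition~\ref{proprigidity} applies.

Suppose that the bijection sends $M_i$ to $M_{i'}$. In $H_1(B,\Z)$, the class of $\psi(b_i)$ is then equal both to $\pm[b_{i'}]$ and to $\pm[b_{\varepsilon i+c}]$. Any two distinct classes $[b_k]$ are linearly independent, so $i'=\varepsilon i+c$.

Finally, an automorphism of $\C$ that sends $\zeta$ to $\zeta^k$ sends $L_j$ to $L_{kj}$ and $M_i$ to $M_{ki}$. The permutation $i\mapsto ki$ has the above form only if $k=\pm1$ in $\Z/m$, that is, only if $\cos\frac{2\pi}{m}$ is fixed.
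\end{proof}

\subsection{Arbitrary isomorphisms}

\begin{proof}[Proof of Theorem~\ref{thmlength}]
Let $Q=P_{jk}$ and $Q'=P_{j'k'}$ be the triple points of $\RR$ that lie on $N$ and $N'$. Let $\varphi:G\to G'$ be an isomorphism.

\textit{First step: the action on characters.} By Lemma~\ref{lemresonance} we have $\varphi^*(V'_O)=V_O$ and $\varphi^*(V'_{Q'})=V_Q$. By Lemma~\ref{lemFpreserved} we have $\varphi(F)=F'$. The isomorphism $\varphi^*:H^1(F')\to H^1(F)$ is compatible with the maps $\beta$, so it sends the hyperplane $E'=\{a_{N'}=0\}$ to $E$ by Lemma~\ref{lemE}.

The integral points of $E'$ and of $E$ are both identified with $\Z^{\Z/m}$. Thus $\varphi^*$ defines an automorphism of $\Z^{\Z/m}$. We reduce it modulo $2$ and identify $\mathbb{F}_2^{\Z/m}$ with the set of subsets of $\Z/m$. We obtain a linear automorphism $h$ such that
$$\chi_S\circ\varphi=\chi_{h(S)}\qquad\textnormal{for all } S\subset\Z/m.$$

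The image of $V_Q$ in $H^1(F)$ consists of the vectors supported on $L_j$, $L_k$ and $N$. Its intersection with $E$ consists of the vectors supported on $L_j$ and $L_k$. The same holds for $Q'$, and therefore
\begin{equation}\label{eqQ}
h(S)\subset\{j,k\}\qquad\textnormal{for all } S\subset\{j',k'\}.
\end{equation}

\textit{Second step: the action on the base.} The dimensions of the members of $\Sigma_{\Z/m}$ add up to $m-1$, by Proposition~\ref{propfuchsian}. For $S\neq\Z/m$, those of $\Sigma_S$ add up to at most the rank of $\V_S$, which is at most $m-3$. So (\ref{eqfunctorial}) gives $h(\Z/m)=\Z/m$.

We may now apply Proposition~\ref{proprigidity}, which provides $\psi$, $\varepsilon$ and $c$. We define two permutations of $\Z/m$ by $\sigma(i)=\varepsilon i+c$ and $\tau(l)=\varepsilon l+c/2$.

\textit{Third step: comparing the two actions.} By (\ref{eqfunctorial}), the list $\Sigma_{h(S)}$ consists of the representations $\rho\circ\psi$ with $\rho\in\Sigma_S$. We have $\rho(\psi(b_i))\neq1$ if and only if $\rho(b_{\sigma(i)})\neq1$. Hence $\sigma(I(h(S)))=I(S)$. The formula of Lemma~\ref{lemlocal}\,(1) shows that $I\circ\tau=\sigma\circ I$, so
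$$I\big(\tau(h(S))\big)=I(S)\qquad\textnormal{for all } S\subset\Z/m.$$

By Lemma~\ref{lemlocal}\,(2), the linear map $\tau\circ h$ fixes every subset with three elements. These subsets span $\mathbb{F}_2^{\Z/m}$: every pair is a sum of two triples, and every singleton is the sum of a pair and a triple. Thus $h=\tau^{-1}$.

Now (\ref{eqQ}) gives $\tau(\{j,k\})=\{j',k'\}$. We conclude that $j'-k'=\pm(j-k)$.
\end{proof}

\section{Application to conjugate arrangements}\label{secapplications}

\subsection{The arrangements of Artal, Carmona, Cogolludo and Marco}

\begin{proof}[Proof of Theorem~\ref{thmeleven}]
We take $m=5$. Let $\kappa=1$ for $\HH^+$ and $\kappa=2$ for $\HH^-$, and let $\xi=\zeta^\kappa$. Then $\gamma=\xi+\xi^{-1}$. We put
$$\ell_j=l_{\kappa j}=y-\xi^{-j}x-\xi^jz.$$
The identity $\xi^2-\xi=\gamma(\xi^3-1)$, and the same identity for $\xi^{-1}$, give
\begin{equation}\label{eqgolden}
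\ell_{j+2}-\ell_{j+1}=\gamma(\ell_{j+3}-\ell_j).
\end{equation}

The forms $\ell_0$, $\ell_2$ and $\ell_3$ are linearly independent, so we may use the coordinates
$$X=\ell_2-\ell_0,\qquad Y=\ell_2,\qquad Z=\ell_2-\ell_3.$$
By (\ref{eqgolden}) for $j=0$ and $j=2$, the five forms (\ref{eqhor}) are $\ell_0,\ell_1,\ell_2,\ell_3,\ell_4$, in this order. The five forms (\ref{eqvert}) are
$$\ell_2-\ell_3,\qquad \ell_2-\ell_0,\qquad \ell_3-\ell_0,\qquad \gamma^{-1}(\ell_2-\ell_4),\qquad \gamma^{-1}(\ell_3-\ell_1).$$
By (\ref{eqdifference}) they define the five lines $M_i$. Thus $\HH^\pm=\RR\cup\{N^\pm\}$, where $N^\pm$ is the line (\ref{eqN}).

The line $N^\pm$ has equation $Y=-\gamma^2X-\gamma Z$, so it does not contain $O$. It meets the lines $\{\ell_j=0\}$ at the following values of $X/Z$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
X/Z&-\frac{2\gamma+1}{5}&0&-(\gamma+1)&-(2\gamma+3)&-(\gamma+1)
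\end{array}
$$
The vertical lines correspond to the values $\infty$, $0$, $1$, $-(\gamma+1)$ and $\gamma+2$. So the points with $j=0$ and $j=3$ lie on no vertical line. The only coincidence in the table is between $j=2$ and $j=4$, so the only triple point of $\RR$ on $N^\pm$ is $P_{2\kappa,4\kappa}$.

Hence $N^\pm$ is admissible, of length $\pm2\kappa$ modulo $5$. This is $\pm2$ for $N^+$ and $\pm1$ for $N^-$. The result follows from Theorem~\ref{thmlength}.
\end{proof}

\subsection{Real cyclotomic fields}

\begin{proof}[Proof of Corollary~\ref{corofamily}]
Let $\delta=\zeta-\zeta^{-1}$, and let us introduce coordinates $(x_1:x_2:y)$ by $x=x_1+\delta x_2$ and $z=x_1-\delta x_2$. Then
$$l_j=y-(\zeta^j+\zeta^{-j})x_1+\delta(\zeta^j-\zeta^{-j})x_2$$
has coefficients in $K$. By (\ref{eqdifference}), the whole arrangement $\RR$ is defined over $K$ in these coordinates.

We choose a line $N$ over $K$ that passes through $P_{01}$ and through no other multiple point of $\RR$. It is admissible, since it meets $m-2$ of the lines $L_l$ away from the vertical lines. Let $\A=\RR\cup\{N\}$.

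The change of coordinates is defined over $\Q(\zeta)$. Up to projective equivalence, we may therefore compute the conjugates of $\A$ in the coordinates $(x:y:z)$. The automorphism $\zeta\mapsto\zeta^k$ maps $\RR$ onto itself, and maps $N$ to an admissible line through $P_{0k}$, of length $\pm k$. As $k$ runs over $(\Z/m)^*/\{\pm1\}=\mathrm{Gal}(K/\Q)$, these lengths are pairwise distinct. We conclude by Theorem~\ref{thmlength}.
\end{proof}

\appendix

\section{Hypergeometric local systems and triangle groups}\label{appendix}

\subsection{Euler integrals and Schwarz triangles}

For $a\in\Z$ and $s\in\C\setminus\{0,1\}$, let $\W_{a,s}$ be the first cohomology of $\P^1(\C)\setminus\{0,1,s,\infty\}$ with coefficients in the local system of branches of
$$t^{\frac am-\frac12}(t-1)^{-\frac12}(t-s)^{-\frac12}.$$
These spaces have dimension $2$. They form a local system $\W_a$ on $\C\setminus\{0,1\}$, which only depends on $a$ modulo $m$. We assume from now on that $1\leq a\leq g$, and we recall two classical facts (see~\cite{DM86,Yos97}).

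Since $m$ is odd, none of the four exponents of the above function is an integer. Its integrals over twisted cycles then give all the solutions of the Gauss hypergeometric equation with parameters $(\frac12,\frac12-\frac am;1-\frac am)$. The exponent differences of this equation at $0$, $1$ and $\infty$ are $\frac am$, $0$ and $\frac am$. A representation of dimension $2$ is projectively equivalent to its dual, so $\W_a$ has the same projective monodromy as this equation.

Let $\theta=\pi a/m$, so that $0<\theta<\pi/2$. By Schwarz's theorem, a suitable ratio of two solutions maps the upper half-plane conformally onto the hyperbolic triangle
$$\{v\in\C\,:\,\mathrm{Im}\,v>0,\ |v|>1,\ |\mathrm{Re}\,v|<\cos\theta\},$$
whose angles are $\theta$, $0$ and $\theta$. The projective monodromy group $\Delta_a\subset\PSL_2(\R)$ is the orientation-preserving subgroup of the group generated by the reflections in its sides. A loop around $0$ acts by a rotation $r$ of angle $2\theta$ about a finite vertex, and a loop around $1$ acts by a parabolic element $p$.

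\subsection{The cyclic base change}

\begin{lem}\label{lemtriangle}
Let $\Gamma_a\subset\Delta_a$ be the projective monodromy group of the pull-back of $\W_a$ to $\C^*\setminus\mu_m$ by $x\mapsto x^m$.
\begin{enumerate}
\item This pull-back is irreducible.
\item For $a=1$, its projective monodromy is the holonomy of the complete conformal hyperbolic metric of $T$. In particular, $\Gamma_1$ is discrete and free of rank $m-1$.
\item For $a\geq2$, the group $\Gamma_a$ is either not discrete, or generated by fewer than $m-1$ elements. In particular, it is not conjugate to $\Gamma_1$ in $\PGL_2(\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma_a$ has finite index in $\Delta_a$. Since $r^m=1$, it is generated by the elements $r^ipr^{-i}$ for $0\leq i<m$.
\begin{enumerate}
\item The parabolic elements $p$ and $rpr^{-1}$ have distinct fixed points, so $\Gamma_a$ fixes no point of $\P^1(\C)$.

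\item For $a=1$, the images of the triangle under its reflection group tile the upper half-plane. The inverse of the Schwarz map then extends to the universal covering of the orbifold $\P^1(\C)\setminus\{1\}$ with cone points of order $m$ at $0$ and $\infty$. The map $x\mapsto x^m$ is an orbifold covering of it by $T$, which proves the claim.

\item If $a$ divides $m$, then $r^{m/a}=1$, and $\Gamma_a$ is generated by $m/a<m-1$ elements.

Otherwise, we write $a/m=a'/m'$ in lowest terms, with $a'\geq2$. Suppose that $\Gamma_a$ is discrete. The reflection in the imaginary axis preserves the triangle. Together with the reflections in the sides, it thus generates a group that contains $\Gamma_a$ with finite index, and is therefore discrete.

This group contains the translation $v\mapsto v+2\cos\theta$. It also contains a power of $r$ which is a rotation of angle $2\pi/m'$. The center of this rotation has imaginary part $\sin\theta$, so the lower left entry of its matrix in $\mathrm{SL}_2(\R)$ has absolute value $\sin(\pi/m')/\sin\theta$.

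Shimizu's lemma~\cite{Shi63} states that in a discrete subgroup of $\PSL_2(\R)$ containing $v\mapsto v+\lambda$ with $\lambda>0$, every nonzero lower left entry has absolute value at least $1/\lambda$. But $\pi/m'=\theta/a'\leq\theta/2$, so
$$2\cos\theta\cdot\frac{\sin(\pi/m')}{\sin\theta}\leq2\cos\theta\cdot\frac{\sin(\theta/2)}{\sin\theta}=\frac{\cos\theta}{\cos(\theta/2)}<1.$$
This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\end{document}
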